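\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\inter}{{\rm int}}
\newcommand{\proofbox}{\hfill{$\Box$}\medskip}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\begin{document}
\title[Broken geodesic flow and Jacobi fields]{Rigidity of broken geodesic flow via Jacobi fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} A broken geodesic on a compact Riemannian manifold with boundary is a path that follows one geodesic and then turns onto another. Kurylev, Lassas and Uhlmann proved that, in dimensions $n\geq 3$, the initial and final velocities and the lengths of the broken geodesics joining boundary points determine the manifold up to isometry. We give a short self-contained proof, obtained by differentiating the condition that two geodesics intersect. Nothing is assumed about convexity, trapping or conjugate points, and neither the boundary cut locus nor the boundary distance functions have to be reconstructed. The same argument proves the theorem for surfaces.
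\smallskip

\noindent
{\bf AMS classification:} 53C24, 53C22, 35R30.
\smallskip

\noindent
{\bf Keywords:} Broken scattering relation, rigidity, Jacobi fields, inverse problems.

\section{Introduction.}

\subsection{Main result}
Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n$ with non-empty boundary. The boundary rigidity problem asks whether the distances between points of $\p M$ determine $(M,g)$. The lens rigidity problem asks the same about the entry directions, exit directions and lengths of geodesics. Positive answers require geometric hypotheses, see e.g.\ \cite{Mi,PU}. No such hypotheses are needed if the geodesics may change direction once, as rays do in a medium filled with scatterers.

Let $\pi:SM\to M$ be the unit tangent bundle, $\gamma_v$ the geodesic with initial velocity $v$, and $\nu$ the inward unit normal of $\p M$. Put
\[
\Omega_\pm=\{v\in SM:\ \pi(v)\in\p M,\ \pm\langle v,\nu\rangle_g>0\}.
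\]
A {\it broken geodesic} issued from $v\in\Omega_+$ follows $\gamma_v$ up to some time and then continues along a unit speed geodesic of arbitrary direction. The {\it broken scattering relation} $R$ consists of the triples $(v,\zeta,t)\in\Omega_+\times\Omega_-\times\R_+$ such that some broken geodesic issued from $v$ first returns to $\p M$ at time $t$, with velocity $\zeta$. For $v,w\in\Omega_+$ we write
\[
v\,R_t\,w\quad\hbox{if and only if}\quad (v,-w,t)\in R.
\]
Only in dimension two do we need the one-form $\lambda$ on $\Omega_+$ given by $\lambda(W)=\langle d\pi(W),v\rangle_g$ for $W\in T_v\Omega_+$. We prove the following.

\begin{theorem}\label{main}
Let $(M_1,g_1)$ and $(M_2,g_2)$ be compact connected Riemannian manifolds of dimension $n\geq3$ with non-empty boundaries. Let $\kappa:\Omega^1_+\to\Omega^2_+$ be a diffeomorphism such that, for all $v,w\in\Omega_+^1$ and $t>0$,
\[
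v\,R^1_t\,w\quad\hbox{if and only if}\quad \kappa(v)\,R^2_t\,\kappa(w).
\]
Then there is an isometry $\Phi:M_1\to M_2$ with $d\Phi|_{\Omega_+^1}=\kappa$. The same holds for $n=2$ if, in addition, $\kappa^*\lambda_2=\lambda_1$.
\end{theorem}

Suppose that two manifolds have the same boundary and the same relation $R$, the bundles $TM_i|_{\p M}$ being identified by an isomorphism that is the identity on $T\p M$. Every inward unit vector occurs in $R$, so $\Omega^1_+=\Omega^2_+$ and we may take $\kappa={\rm id}$. The two metrics then agree on $TM_i|_{\p M}$, and hence $\lambda_1=\lambda_2$. Thus {\it $\p M$ and $R$ determine the isometry type of $(M,g)$ for every $n\geq2$}. For $n\geq3$ this is the main theorem of Kurylev, Lassas and Uhlmann \cite{KLU}. In those dimensions Theorem \ref{main} does not assume that $\kappa$ respects the boundary metric, the normal direction, or even the base points.

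The proof in \cite{KLU} first recognizes families of geodesics that focus at a point. It then recovers the boundary cut locus distance, the distances between boundary points and the boundary distance functions, and finally applies the theorem that these functions determine the manifold \cite{KKL}. De Hoop, Ilmavirta, Lassas and Saksala \cite{HILS} use the same reduction for reversible Finsler manifolds with a convex foliation and $n\geq3$. Ilmavirta, Liu and Saksala \cite{ILS} gave a short proof, valid for $n\geq2$, for simple manifolds, where distinct geodesics meet at most once. We know of no earlier proof for general surfaces. Variants of the problem are studied in \cite{La,UZ}.

The difficulty is that $R$ records only the sum of the lengths of the two legs. If two geodesics meet in $M_1$ at times $a$ and $b$, the corresponding geodesics meet in $M_2$ at times $a+s$ and $b-s$, with an unknown shift $s$. We rotate both geodesics about their common point in $M_1$ and differentiate (Lemma \ref{variation}). For a geodesic paired with itself, this shows that corresponding Jacobi fields have the same zeros in the two manifolds. For two geodesics without earlier conjugate points, it then gives both $s\geq0$ and $s\leq0$. The isometry can now be read off.

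Several ingredients come from earlier work. From \cite{KLU} we take the recovery of exit times from the relation $vR_tv$, the use of families of geodesics through one point, and the separate treatment of self-intersections. Recovering a manifold once it is known which geodesics pass through a common point is the theme of \cite{LSZ,Me}. The spaces $V(v,t)$ below are analogues of the tangent spaces of skies in Low's theory of light rays, where a diffeomorphism that preserves skies is likewise shown to come from a map of the underlying manifolds, see \cite{BIL}. No result of these papers is used in the proof, which occupies Section 2.

\subsection{Application: Radiative transfer equation}
It is also shown in \cite{KLU} that exterior measurements for the radiative transfer equation determine the relation $R$ of a compact strictly convex domain $M$ in a complete simple manifold, provided the scattering kernel is supported in $M$ and positive in its interior. Theorem \ref{main} is the geometric step that leads from there to the metric. The analytic step is independent of it and is not revisited here.

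\section{Proof of Theorem \ref{main}}

\subsection{Auxiliary Lemmata}
This subsection concerns a single manifold $(M,g)$ with $n\geq2$. We embed it in a closed Riemannian $n$-manifold $\widetilde M$, so that geodesics are defined for all times. We shall use Jacobi's theorem, see e.g.\ \cite{dC}: a geodesic segment is not minimizing if one of its end points is conjugate to an interior point of the segment. In particular, a segment with conjugate end points has length at least the injectivity radius $\rho>0$ of $\widetilde M$.

For $v\in\Omega_+$ let $\ell(v)\in(0,\infty]$ be the first positive time at which $\gamma_v$ meets $\p M$. The set
\[
D=\{(v,t)\in\Omega_+\times\R:\ 0<t<\ell(v)\}
\]
is open, because the geodesics start transversally to $\p M$. We need only two properties of $R$, both immediate from its definition:
\begin{itemize}
\item[(R1)] If $(v,a),(w,b)\in D$ and $\gamma_v(a)=\gamma_w(b)$, then $v\,R_{a+b}\,w$.
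\item[(R2)] If $v\,R_t\,w$, then $\gamma_v(a)=\gamma_w(b)$ for some $0\leq a\leq\ell(v)$ and $0\leq b\leq\ell(w)$ with $a+b=t$.
\end{itemize}
Taking $w=v$ we obtain
\begin{equation}\label{exit}
2\ell(v)=\sup\{t:\ v\,R_t\,v\}.
\end{equation}

Consider the maps
\[
G(v,t)=\dot\gamma_v(t),\qquad E(v,t)=\gamma_v(t),\qquad (v,t)\in\Omega_+\times\R.
\]
The hypersurface $\Omega_+\subset S\widetilde M$ is transversal to the geodesic flow. Hence $G$ is a local diffeomorphism into $S\widetilde M$, and $E=\pi\circ G$ is a submersion. The tangent space of $\Omega_+\times\R$ at $(v,t)$ is $T_v\Omega_+\times\R$, whatever the value of $t$. For $X=(W,c)$ in this space put
\[
J_X(t)=dE|_{(v,t)}X=\p_\e\big|_{\e=0}\,\gamma_{v_\e}(t+c\e),
\]
where $v_\e$ is a curve in $\Omega_+$ through $v$ with velocity $W$. Then $J_X$ is a Jacobi field along $\gamma_v$. It vanishes identically only for $X=0$, since $dG$ is injective. The geodesics of the variation have unit speed, so $\langle J_X,\dot\gamma_v\rangle$ is constant, and evaluation at $t=0$ gives
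\begin{equation}\label{gauss}
\langle J_X(t),\dot\gamma_v(t)\rangle=\lambda(W)+c,\qquad t\in\R.
\end{equation}
Our main objects are the spaces
\[
V(v,t)=\ker dE|_{(v,t)}=\{X\in T_v\Omega_+\times\R:\ J_X(t)=0\}.
\]
They are the tangent spaces of the fibres of $E$. They have dimension $n-1$ and depend continuously on $(v,t)$. If $V(v,t)=V(v,t')$ with $t\neq t'$, then $\gamma_v(t)$ and $\gamma_v(t')$ are conjugate along $\gamma_v$. Define
\[
D_0=\{(v,a)\in D:\ V(v,t)\neq V(v,a)\ \hbox{ for all }0\leq t<a\}.
\]
Note that $D_0$ contains every $(v,a)\in D$ with $a<\rho$.

\begin{lemma}\label{cover}
The set $D_0$ is open and $E(D_0)=M^{\inter}$.
\end{lemma}

\noindent
{\bf Proof.} Let $(v_k,a_k)\in D\setminus D_0$ converge to $(v,a)\in D$. Then $V(v_k,t_k)=V(v_k,a_k)$ for some $0\leq t_k\leq a_k-\rho$. A limit point $t$ of $(t_k)$ satisfies $0\leq t<a$ and $V(v,t)=V(v,a)$. Hence $(v,a)\notin D_0$, and $D_0$ is open.

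Clearly $E(D)\subset M^{\inter}$. Given $x\in M^{\inter}$, let $z$ be a point of $\p M$ nearest to $x$, at distance $a$, and let $v=\nu(z)$. Then $(v,a)\in D$ and $\gamma_v(a)=x$. For small $\delta>0$ the point $\gamma_v(-\delta)$ lies outside $M$, at distance $\delta$ from $\p M$. Every path from this point to $x$ crosses $\p M$, so $\gamma_v|_{[-\delta,a]}$ is minimizing. By Jacobi's theorem no $\gamma_v(t)$ with $0\leq t<a$ is conjugate to $x$. Thus $(v,a)\in D_0$.
\proofbox

\begin{lemma}\label{loops}
For each $v\in\Omega_+$ there are at most countably many pairs $0\leq t<t'$ such that $\gamma_v([0,t'])\subset M$ and $\gamma_v(t)=\gamma_v(t')$.
\end{lemma}

\noindent
{\bf Proof.} Consider such a pair. If $\dot\gamma_v(t')=\dot\gamma_v(t)$, then $\gamma_v$ is periodic and lies in $M$ for all times, although it is outside $M$ for small negative times. If $\dot\gamma_v(t')=-\dot\gamma_v(t)$, then $\gamma_v(t+r)=\gamma_v(t'-r)$ for all $r$, and the velocity vanishes at time $(t+t')/2$. So the two velocities are linearly independent. Hence each such pair is isolated in $\R^2$.
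\proofbox

\subsection{Variations of intersecting geodesics}
We now assume the hypotheses of Theorem \ref{main}, which are symmetric in $M_1$ and $M_2$. We identify $\Omega^1_+$ with $\Omega^2_+$ by means of $\kappa$, and mark the objects belonging to $M_i$ with the index $i$. By (\ref{exit}), the function $\ell$ and the set $D$ are the same for both manifolds.

For $p=(v,a)$ and $q=(w,b)$ in $D$, let $Z(p,q)$ be the set of those $s\in[-a,b]$ for which the segments $\gamma^2_v([0,a+s])$ and $\gamma^2_w([0,b-s])$ lie in $M_2$ and
\[
\gamma^2_v(a+s)=\gamma^2_w(b-s).
\]
These conditions are closed in $(p,q,s)$. By (R1) in $M_1$ and (R2) in $M_2$,
\begin{equation}\label{transfer}
E_1(p)=E_1(q)\quad\hbox{implies}\quad Z(p,q)\neq\emptyset.
\end{equation}
For $s\in Z(p,q)$ we put
\[
u(s)=\dot\gamma^2_v(a+s)+\dot\gamma^2_w(b-s).
\]
The next lemma is the derivative of (\ref{transfer}).

\begin{lemma}\label{variation}
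Let $p=(v,a)$ and $q=(w,b)$ be points of $D$ with $E_1(p)=E_1(q)$. Then there is $s\in Z(p,q)$ such that either $u(s)=0$, or
\[
J^2_X(a+s)\in\R u(s)\quad\hbox{and}\quad J^2_Y(b-s)\in\R u(s)
\]
for all $X\in V_1(p)$ and $Y\in V_1(q)$.
\end{lemma}

\noindent
{\bf Proof.} We may assume that $u(s)\neq0$ for all $s\in Z(p,q)$. In local coordinates, $u(s)$ is the derivative of $\gamma^2_v(a+s)-\gamma^2_w(b-s)$. Hence the compact set $Z(p,q)$ is discrete, and so finite. For $s\in Z(p,q)$ consider the linear subspace
\[
L_s=\{(X,Y)\in V_1(p)\times V_1(q):\ J^2_X(a+s)-J^2_Y(b-s)\in\R u(s)\}.
\]

We claim that every $(X,Y)\in V_1(p)\times V_1(q)$ lies in some $L_s$. Choose curves $p_\e=(v_\e,a_\e)$ and $q_\e=(w_\e,b_\e)$ in the fibre of $E_1|_D$ containing $p$ and $q$, which pass through these points at $\e=0$ with velocities $X$ and $Y$. By (\ref{transfer}) there are $s_\e\in Z(p_\e,q_\e)$. These numbers are bounded, so along a sequence of non-zero $\e\to0$ they converge to some $s\in Z(p,q)$. In local coordinates near $\gamma^2_v(a+s)$, the map
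\[
F(\e,r)=E_2(v_\e,a_\e+r)-E_2(w_\e,b_\e-r)
\]
therefore has a non-isolated zero at $(0,s)$. Consequently its partial derivatives
\[
\p_\e F(0,s)=J^2_X(a+s)-J^2_Y(b-s),\qquad \p_rF(0,s)=u(s)\neq0
\]
are linearly dependent. This proves the claim.

A real vector space is not a finite union of proper subspaces. Hence $L_s=V_1(p)\times V_1(q)$ for some $s$, and it remains to take $Y=0$ and $X=0$ in turn.
\proofbox

\subsection{Reconstruction of the spaces $V(v,t)$}
We first apply Lemma \ref{variation} to a geodesic paired with itself.

\begin{lemma}\label{kernels}
We have $V_1(v,t)=V_2(v,t)$ for $0\leq t<\ell(v)$. In particular, the set $D_0$ is the same for both manifolds.
\end{lemma}

\noindent
{\bf Proof.} Fix $v$ and let $p=(v,a)\in D$. A non-zero $s\in Z(p,p)$ gives a pair $(a-|s|,a+|s|)$ as in Lemma \ref{loops}. So $Z(p,p)=\{0\}$ for all but countably many $a$. For those $a$, Lemma \ref{variation} with $q=p$ and $u(0)=2G_2(p)$ yields
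\begin{equation}\label{parallel}
dE_2|_p\big(V_1(p)\big)\subset\R\,G_2(p).
\end{equation}
By continuity, (\ref{parallel}) holds for every $p\in D$. We show that its left side is zero.

Let $n\geq3$. Let $\Sigma$ be a fibre of $E_1|_D$, so that $T_p\Sigma=V_1(p)$, and let $f=E_2|_\Sigma$. Suppose that $df\neq0$ at some point. By (\ref{parallel}), $f$ has constant rank one near this point. By the rank theorem, $f$ maps a neighborhood $\Sigma'\subset\Sigma$ of the point submersively onto an embedded arc $C$. By (\ref{parallel}) again, $G_2(\Sigma')$ consists of unit tangent vectors of $C$, and these form a one-dimensional submanifold of $SM_2$. This is impossible, since $G_2|_{\Sigma'}$ is an immersion and $\dim\Sigma'=n-1\geq2$.

Let $n=2$, so that $\lambda_1=\lambda_2$. For $p=(v,a)$ and $X\in V_1(p)$, formula (\ref{gauss}) gives
\[
\langle J^2_X(a),G_2(p)\rangle_{g_2}=\langle J^1_X(a),G_1(p)\rangle_{g_1}=0.
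\]
Together with (\ref{parallel}), this shows that $J^2_X(a)=0$.

In both cases $V_1(p)\subset V_2(p)$ for $p\in D$, and the two spaces have equal dimension. The case $t=0$ follows by continuity.
\proofbox

\subsection{Construction of the isometry}
Next we apply Lemma \ref{variation} to two arbitrary points of $D_0$.

\begin{lemma}\label{fibres}
For $p,q\in D_0$ we have $E_1(p)=E_1(q)$ if and only if $E_2(p)=E_2(q)$.
\end{lemma}

\noindent
{\bf Proof.} By symmetry it suffices to prove one implication. Let $p=(v,a)$, $q=(w,b)$ and $E_1(p)=E_1(q)$, and take $s$ from Lemma \ref{variation}.

If $u(s)=0$, the geodesics $r\mapsto\gamma^2_v(a+r)$ and $r\mapsto\gamma^2_w(b-r)$ have the same position and velocity at $r=s$. They therefore agree at $r=0$, that is, $E_2(p)=E_2(q)$.

Let $u(s)\neq0$ and $X\in V_1(p)=V_2(p)$. Since $J^2_X(a)=0$, the field $J^2_X$ is everywhere orthogonal to $\dot\gamma^2_v$ by (\ref{gauss}). On the other hand, $J^2_X(a+s)$ is a multiple of $u(s)$, and
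\[
\langle u(s),\dot\gamma^2_v(a+s)\rangle=\tfrac12|u(s)|^2\neq0.
\]
Hence $J^2_X(a+s)=0$. Comparing dimensions, we get $V_2(v,a)=V_2(v,a+s)$. As $a+s\geq0$ and $p\in D_0$, this forces $s\geq0$. The same argument for $q$ gives $V_2(w,b)=V_2(w,b-s)$ and $s\leq0$. Thus $s=0$, which means that $E_2(p)=E_2(q)$.
\proofbox

\noindent
{\bf Proof of Theorem \ref{main}.}
By Lemmata \ref{cover}, \ref{kernels} and \ref{fibres}, the maps $E_i:D_0\to M_i^{\inter}$, $i=1,2$, are surjective submersions with the same fibres. Hence there is a bijection $\Phi:M_1^{\inter}\to M_2^{\inter}$ such that
\begin{equation}\label{Phi}
\Phi(\gamma^1_v(t))=\gamma^2_v(t),\qquad (v,t)\in D_0.
\end{equation}
Local sections of $E_1$ and $E_2$ show that $\Phi$ and $\Phi^{-1}$ are smooth. Differentiating (\ref{Phi}) in $t$, we obtain
\begin{equation}\label{dPhi}
d\Phi(G_1(p))=G_2(p),\qquad p\in D_0.
\end{equation}
So the quadratic forms $\Phi^*g_2$ and $g_1$ agree on $G_1(D_0)$. This set is open in $SM_1$ and meets $S_xM_1$ for every $x\in M_1^{\inter}$. A quadratic form is determined by its values on a non-empty open cone, and therefore $\Phi^*g_2=g_1$.

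It remains to extend $\Phi$ to the boundary. Recall that $D_0$ contains all $(v,t)\in D$ with $t<\rho$. Take $v=\nu_1(z)$ in (\ref{Phi}). In the boundary normal coordinates $(z,t)$ of $M_1$, the map $\Phi$ then becomes $(z,t)\mapsto\gamma^2_{\nu_1(z)}(t)$, which is smooth up to $t=0$. Thus $\Phi$ extends smoothly to $M_1$, and in the same way $\Phi^{-1}$ extends smoothly to $M_2$. By continuity, the extensions are mutually inverse isometries. Finally, letting $t\to0$ in (\ref{dPhi}) with $p=(v,t)$ gives $d\Phi(v)=\kappa(v)$ for all $v\in\Omega^1_+$.
\proofbox

\end{document}
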